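\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.93\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title{\bf Minimum-Cost Arborescences in\\ Logarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parallel complexity of finding a minimum-cost arborescence in a
digraph with $n$ vertices and arbitrary arc costs. We give a deterministic
algorithm that runs in time $O(\log n)$ on a CRCW PRAM and places the problem,
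with costs in binary, in $\AC^1$. This removes a factor of $\log n$ from the
bound given by Lov\'asz's algorithm of 1985. In the other direction, a theorem
of Mulmuley and Shah implies that the new running time is optimal among
algorithms that use polynomially many processors and no bit operations.
\end{abstract}

\section{Introduction}

An \emph{arborescence} with root $r$ in a digraph is a set of arcs in which
no arc leaves $r$, exactly one arc leaves every other vertex, and every vertex
has a path to $r$. (For arborescences directed away from the root, reverse all
arcs.) We are concerned with the following problem.

\medskip\noindent
{\bf Minimum-cost arborescence.} Given a digraph on $V=\{1,\dots,n\}$, a cost
$c(u,v)\in\R$ for each arc $(u,v)$, and a root $r\in V$, find an arborescence
$T$ with root $r$ that minimizes
\[
c(T)\ =\ \sum_{(u,v)\in T}c(u,v)\,.
\]

\noindent
The problem contains the minimum spanning tree problem, the optimum branching
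problem, and the shortest path problem with nonnegative lengths. Its optimal
values, for all choices of the root, also govern the stationary distribution
of a Markov chain with rare transitions \cite{FW,You}.

Sequentially, the problem is solved by the algorithm of Chu and Liu \cite{CL}
and Edmonds \cite{Edm}, which has a nearly linear implementation \cite{GGST}.
In parallel, minimum spanning trees can be found in time $O(\log n)$, see
\cite{AS,CHL}. So can shortest paths on a CRCW PRAM, by repeated squaring of
the cost matrix over the min-plus semiring. For arborescences, Lov\'asz
\cite{Lov} gave an algorithm with $O(\log n)$ phases, each of which solves a
shortest path problem whose costs depend on the previous phase. This yields
time $O(\log^2 n)$ with concurrent writes, time $O(\log^3 n)$ without them,
and membership in $\NC^3$. Fischer and Oshman \cite{FO} carried his method
over to distributed models, again with logarithmically many successive
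shortest path computations. If the costs are integers given in unary, then the
optimal value can be read off a determinant by the matrix-tree theorem
\cite{BP}, and hence computed in $\NC^2$ \cite{Ber}; this does not extend to
costs given in binary. As far as we know, Lov\'asz's time bounds have not been
improved for general costs, and it has remained open whether arborescences
need more parallel time than shortest paths.

We show that they do not. It is convenient to count time in \emph{rounds}. A
round computes, for all pairs $(u,v)\in V^2$ simultaneously, a quantity
$\min_{w\in V}f(u,v,w)$ together with the least $w$ attaining it. Here $f$ is
evaluated by a bounded number of additions, subtractions, comparisons and
lookups in arrays computed earlier. A min-plus product of two $n\times n$
matrices is one round. Repeated squaring thus takes $O(\log n)$ rounds, and
Lov\'asz's method takes $O(\log^2 n)$.

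\begin{theorem}\label{Main}
There is a deterministic algorithm that, given a digraph on $n$ vertices with
real costs and a root, finds a minimum-cost arborescence, or reports that
there is none, in $O(\log n)$ rounds. Consequently:
\begin{enumerate}
\item For every fixed $\varepsilon>0$, the problem can be solved in time
$O(\log n)$ on a common CRCW PRAM with $n^{3+\varepsilon}$ processors. It can
also be solved in time $O(\log^2 n)$ on a CREW PRAM with $n^3/\log n$
processors. Costs are only added, subtracted and compared.
\item For integer costs given in binary, the problem is in logspace-uniform
$\AC^1$, and hence in $\NC^2$.
\end{enumerate}
\end{theorem}

For a strongly connected digraph, the same bounds suffice to find optimal
arborescences for all $n$ roots at once (see Theorem \ref{MainR}).

The algorithm never inspects the digits of a cost. It therefore runs in
Mulmuley's model of a PRAM without bit operations \cite{Mul}, in the version
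with unbounded fan-in. The lower bound of Mulmuley and Shah \cite{MS} for
shortest paths transfers directly to our problem, so in that model the
complexity is exactly $\Theta(\log n)$.

\begin{theorem}\label{Main2}
No unbounded fan-in PRAM without bit operations computes the minimum cost of
an arborescence in time $o(\log n)$ with polynomially many processors.
\end{theorem}

After fixing notation in \S\ref{Notation}, we describe in \S\ref{Naive} a
variant of Lov\'asz's method. It is no faster than the original, but most of
its cost matrix stays unchanged from one phase to the next.
\S\ref{Potentials} shows how optimal arborescences are recovered from the
record of its phases. \S\ref{Shortcuts} contains the main point: a single
process of repeated squaring, advanced by four steps per phase, delivers every
distance by the time it is needed. \S\ref{Algorithm} assembles the algorithm
and proves Theorem \ref{Main}, and \S\ref{LowerBound} derives Theorem
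\ref{Main2}. An application and some questions are in \S\ref{Discussion}.

\section{Notation and Conventions}\label{Notation}

We assume $n\ge2$. A \emph{cost matrix} is a map
$b:V\times V\to\R\cup\{\infty\}$ with $b(v,v)=\infty$ for all $v$. Its
\emph{arcs} are the pairs of finite cost, and the \emph{row} of $v$ is
$b(v,\cdot)$. The \emph{inner vertices} of a walk $v_0,\dots,v_k$ are
$v_1,\dots,v_{k-1}$. We allow the trivial walk with $k=0$, whose cost is $0$.
An arc $(u,z)$ \emph{leaves} a set $X$ if $u\in X$ and $z\notin X$. A minimum
over the empty set is $\infty$.

Until \S\ref{Algorithm}, the input $c$ is a nonnegative cost matrix whose arcs
form a strongly connected digraph. We will see there that this loses no
generality. Note that a round can evaluate a quantifier over $V$, by
minimizing a $\{0,1\}$-valued expression.

\section{A Phase-by-Phase Strategy}\label{Naive}

Let $b$ be a nonnegative cost matrix, and let $p:V\to V$ be a map whose only
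cycles are fixed points. The fixed points of $p$ are called \emph{leaders},
and the other vertices \emph{followers}. The \emph{cluster} $X_\ell$ of a
leader $\ell$ consists of the vertices that are carried to $\ell$ by iterating
$p$. A \emph{route} is a walk in $b$ whose inner vertices are all followers.
We call $(b,p)$ a \emph{configuration} if
\begin{enumerate}
\item[(C1)] every vertex has a route of cost $0$ to the leader of its cluster;
\item[(C2)] every vertex has a walk to every leader.
\end{enumerate}
The initial configuration has $b=c$ and $p$ the identity.

For a leader $\ell$, let $d_\ell(z)$ be the least cost of a route from $\ell$
to $z$. Thus $d_\ell(\ell)=0$, and
\begin{equation}\label{triangle}
d_\ell(z)\ \le\ d_\ell(v)+b(v,z)\qquad
\text{whenever $v=\ell$ or $v$ is a follower.}
\end{equation}
Suppose that there are at least two clusters. Define the \emph{radius} and the
\emph{ball} of $\ell$ by
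\[
\beta_\ell\ :=\ \min\{d_\ell(z):z\notin X_\ell\}\,,\qquad
B_\ell\ :=\ \{\ell\}\cup\{v:d_\ell(v)<\beta_\ell\}\ \subseteq\ X_\ell\,.
\]
The radius is finite: by (C2) there is a path from $\ell$ to another leader,
and its part up to the first vertex outside $X_\ell$ is a route. An
\emph{exit} of $\ell$ is a vertex $z_\ell\notin X_\ell$ with
$d_\ell(z_\ell)=\beta_\ell$. Since costs are nonnegative, a route from $\ell$
of cost less than $\beta_\ell$ stays in $B_\ell$.

A \emph{phase} is specified by a set $R$ of leaders, called \emph{active}, and
an exit $z_\ell$ for each $\ell\in R$. It turns $(b,p)$ into a pair $(b',p')$
as follows.

\medskip\noindent
{\bf Growing.} For every $\ell\in R$, replace the row of $\ell$ by
\begin{equation}\label{grow}
b'(\ell,z)\ :=\
\begin{cases}
\min\{d_\ell(v)+b(v,z):v\in B_\ell\}-\beta_\ell & \text{if } z\notin B_\ell,\\
\infty & \text{if } z\in B_\ell.
\end{cases}
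\end{equation}
All other rows are kept.

\medskip\noindent
{\bf Merging.} For $\ell,k\in R$, write $\ell\to k$ if $z_\ell\in X_k$. Say
that $\ell\in R$ \emph{stays} if there are $j,k\in R$ with $j\to\ell\to k$ and
$j,k>\ell$, where $j=k$ is allowed. Put $p'(\ell):=z_\ell$ for every
$\ell\in R$ that does not stay, and let $p'$ agree with $p$ elsewhere.

\medskip
Growing each cluster up to its cheapest exit and then merging is the idea of
\cite{Lov}. The difference is that we do not contract the ball. We bypass it
in the row of the leader, much as in state elimination for Markov chains
\cite{GTH} and in the directed star-mesh transformation \cite{FGK}. As a
result, once a vertex $v$ is a follower, neither its row nor $p(v)$ ever
changes again.

\begin{lemma}\label{phase}
For every choice of $R$ and of the exits, $(b',p')$ is a configuration. Each
of its clusters is a union of old clusters, and the cluster of every active
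leader is merged with at least one other.
\end{lemma}

\begin{proof}
By (\ref{triangle}), the minimum in (\ref{grow}) is at least
$d_\ell(z)\ge\beta_\ell$, so $b'$ is nonnegative.

A cycle of $p'$ other than a fixed point would give a cycle of the relation
$\to$, of length at least two, in which no leader stays. This is impossible,
since the least leader on such a cycle stays. The new clusters are therefore
well defined, and they are unions of old ones. An active leader that does not
stay joins the cluster of its exit. If $\ell$ stays, then $j\to\ell$ for some
$j>\ell$; this $j$ does not stay, so it joins the cluster of $\ell$.

We check (C1). Let $\ell\in R$, take a route of cost $\beta_\ell$ from $\ell$
to $z_\ell$, and let $w$ be its first vertex outside $B_\ell$. The part up to
$w$ costs at least $d_\ell(w)\ge\beta_\ell$. Hence it costs exactly
$\beta_\ell$, the remainder costs $0$, and $b'(\ell,w)=0$. So $\ell$ has a
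route of cost $0$ to $z_\ell$ in $b'$. The old routes in (C1) use only rows of
followers, so they survive. Starting at any vertex, go to its old leader. If
that leader has become a follower, go on to its exit, and repeat. This gives a
route of cost $0$ to the new leader.

For (C2), take a path in $b$ that ends at a leader $k$. Whenever it visits
some $\ell\in R\setminus\{k\}$, it later reaches a first vertex $w$ outside
$B_\ell$, because $k\notin B_\ell$. The vertices in between are followers, and
$(\ell,w)$ is an arc of $b'$. Skipping all such stretches gives a walk in
$b'$.
\end{proof}

The obvious way to use phases is the following.

\algbox{
\begin{center}{\bf Phase-by-Phase Strategy}\end{center}
{\bf start} from the initial configuration;\\[3pt]
{\bf while} there are at least two clusters {\bf do}\\
\hspace*{1.5em}compute all distances $d_\ell(z)$ from $b$ by repeated squaring;\\
\hspace*{1.5em}carry out a phase in which every leader is active.
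}

\noindent
By Lemma \ref{phase} there are at most $\log_2 n$ phases. However, nearly all
of them may involve long routes, so that the strategy takes
$\Theta(\log^2 n)$ rounds.

\begin{example}\label{example}
Let $m=2^k$ with $k\ge2$. For $1\le j<m$, let $g(j)$ be the largest power of
$2$ dividing $j$. Join $j$ to $j+1$, and $j+1$ to $j$, by directed paths of
$m$ arcs, each arc of cost $g(j)$. The inner vertices of these paths are new
and are numbered above $m$. Give each of them an arc of cost $0$ to the start
of its path. Then $n=m+2(m-1)^2$.

Phase $0$ attaches every inner vertex to the start of its path. By induction
on $i=1,\dots,k$, the clusters at the start of phase $i$ correspond to the
dyadic intervals of length $2^{i-1}$ in $\{1,\dots,m\}$, and on a path with
arc cost $g$ that leaves a cluster, the new row of the leader has a single
finite entry, equal to $0$, at position $2^{i-1}m/g$. The exit in phase $i$ is
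the end of the path with $g=2^{i-1}$. For $i\ge2$, the rows made earlier enter
this path no later than at its midpoint, so every route to the exit has at
least $m/2$ arcs. Each of these $k-1$ phases therefore needs at least $k-1$
squarings.
\end{example}

In this example the long stretches consist of vertices that have been
followers since phase $0$, so the squarings could have been started long
before their results were required. We show in \S\ref{Shortcuts} that this is
always so. First we explain why a sequence of phases solves the problem.

\section{Balancing Potentials and Nested Components}\label{Potentials}

A \emph{potential} is a map $W:V\to\R\cup\{\infty\}$ that is not identically
$\infty$. For a cost matrix $b$ and $\theta\in\R$, let $G_\theta(b,W)$ be the
digraph on $V$ whose arcs are the pairs $(u,z)$ with
\[
W(u)+b(u,z)\ \le\ \theta\,.
\]
We say that $W$ \emph{balances} $b$ if, for every $\theta\in\R$, every arc of
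$G_\theta(b,W)$ lies on a closed walk of $G_\theta(b,W)$. Up to sign, this is
the max-balancing condition of \cite{SS}, except that here the potential is
added only at the tail of an arc.

We obtain a potential that balances $c$ by starting from the last
configuration and undoing the phases.

\begin{lemma}\label{last}
If a configuration $(b,p)$ has a single leader $\ell$, then $d_\ell$ balances
$b$.
\end{lemma}

\begin{proof}
Let $(u,z)$ be an arc of $G:=G_\theta(b,d_\ell)$. Each arc $(v,w)$ of a
cheapest route from $\ell$ to $u$ has
$d_\ell(v)+b(v,w)\le d_\ell(u)\le\theta$, so this route lies in $G$. By
(\ref{triangle}), $d_\ell(z)\le\theta$, and $d_\ell$ does not increase along a
route of cost $0$ from $z$ to $\ell$. So that route lies in $G$ too.
\end{proof}

\begin{lemma}\label{undo}
Suppose that a phase with active set $R$ turns $(b,p)$ into $(b',p')$, and
that $W'$ balances $b'$. Put $\omega_\ell:=W'(\ell)-\beta_\ell$ for
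$\ell\in R$, and
\begin{equation}\label{back}
W(v)\ :=\
\begin{cases}
\min\{W'(v),\ \omega_\ell+d_\ell(v)\} & \text{if $v\in B_\ell$ with $\ell\in R$,}\\
W'(v) & \text{otherwise.}
\end{cases}
\end{equation}
Then $W$ balances $b$.
\end{lemma}

\begin{proof}
The balls lie in distinct clusters, so $W$ is well defined. We have
$W\le W'$, and $W(\ell)=\omega_\ell$ for $\ell\in R$. Fix $\theta$, and write
$G:=G_\theta(b,W)$ and $G':=G_\theta(b',W')$.

\medskip\noindent\emph{Claim 1:} If $\ell\in R$, $v\in B_\ell$ and
$\omega_\ell+d_\ell(v)\le\theta$, then $G$ has walks from $\ell$ to $v$ and
from $v$ to $\ell$.

\smallskip\noindent\emph{Proof of Claim 1:} We may assume that $v\ne\ell$, so
that $d_\ell(v)<\beta_\ell$. A cheapest route from $\ell$ to $v$, followed by
a route of cost $0$ from $v$ to $\ell$, is a route of cost $d_\ell(v)$. It
therefore stays in $B_\ell$, and each of its arcs $(x,w)$ satisfies
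\[
W(x)+b(x,w)\ \le\ \omega_\ell+d_\ell(x)+b(x,w)\ \le\ \omega_\ell+d_\ell(v)
\ \le\ \theta\,.
\]

\noindent\emph{Claim 2:} For every arc $(u,z)$ of $G'$, the digraph $G$ has
walks from $u$ to $z$ and from $z$ to $u$.

\smallskip\noindent\emph{Proof of Claim 2:} If $u\notin R$, then $(u,z)$ is an
arc of $G$. If $u=\ell\in R$, then by (\ref{grow}) some $v\in B_\ell$ has
$\omega_\ell+d_\ell(v)+b(v,z)\le\theta$. Then $(v,z)$ is an arc of $G$, and
Claim 1 gives a walk from $\ell$ to $v$. So every arc of $G'$ can be replaced
by a walk in $G$. Since $W'$ balances $b'$, there is a walk from $z$ to $u$ in
$G'$, and hence one in $G$.

\medskip
Now let $(u,z)$ be an arc of $G$. We need a walk from $z$ to $u$. If
$u\notin R$ and $W(u)=W'(u)$, then $(u,z)$ is an arc of $G'$, and Claim 2
applies. Otherwise $u\in B_\ell$ and $W(u)=\omega_\ell+d_\ell(u)$ for some
$\ell\in R$, and so
\[
\omega_\ell+d_\ell(u)+b(u,z)\ \le\ \theta\,.
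\]
Claim 1 gives a walk from $\ell$ to $u$, so it suffices to find one from $z$
to $\ell$. If $z\in B_\ell$, then $\omega_\ell+d_\ell(z)\le\theta$ by
(\ref{triangle}), and Claim 1 provides it. If $z\notin B_\ell$, then
$(\ell,z)$ is an arc of $G'$ by (\ref{grow}), and Claim 2 provides it.
\end{proof}

A balancing potential encodes a nested family of sets. This family is the
hierarchy of cycles of Freidlin and Wentzell \cite{FW}, and it carries an
optimal dual solution in the sense of Edmonds and Fulkerson \cite{Edm,Ful}. We
include the short duality argument.

\begin{lemma}\label{trees}
Suppose that $W$ balances $c$. Then $W$ is finite, and there is a constant
$\kappa$ such that, for every $r\in V$, the minimum cost of an arborescence
with root $r$ is $W(r)+\kappa$. Given $W$, minimum-cost arborescences for all
roots can be computed in $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
Write $G_\theta:=G_\theta(c,W)$. If $W(u)$ is finite and $(u,z)$ is an arc,
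then $z$ lies on a nontrivial closed walk of some $G_\theta$, so $W(z)$ is
finite. By strong connectivity, $W$ is finite everywhere.

Reachability in $G_\theta$ is an equivalence relation, and no arc of
$G_\theta$ leaves an equivalence class. Let $\cL$ be the family of all these
classes, as $\theta$ ranges over $\R$. It contains $V$ and all singletons, and
any two members are disjoint or nested, so it forms a tree under inclusion.
For $Y\in\cL$ with $|Y|\ge2$, let $h(Y)$ be the least $\theta$ for which $Y$
is a class, and put $h(\{v\}):=W(v)$. For $X\in\cL\setminus\{V\}$ with parent
$Y$, put
\[
y(X)\ :=\ h(Y)-h(X)\,.
\]
Then $y(X)\ge0$. For $X=\{v\}$ this holds because some arc of $G_{h(Y)}$
leaves $v$ and $c$ is nonnegative.

For $u\ne z$, let $\la(u,z)$ be the least $\theta$ for which $u$ reaches $z$
in $G_\theta$. This is $h(Y)$ for the smallest $Y\in\cL$ containing $u$ and
$z$. Put $\la(u,u):=-\infty$. For every arc $(u,z)$, telescoping gives
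\begin{equation}\label{dual}
\sum\{y(X):X\in\cL,\ (u,z)\text{ leaves }X\}\ =\ \la(u,z)-W(u)\ \le\ c(u,z)\,.
\end{equation}
Call the arc \emph{tight} if equality holds. An arborescence $T$ with root $r$
leaves every $X\in\cL$ with $r\notin X$. Hence
\begin{equation}\label{bound}
c(T)\ \ge\ \sum_{X\in\cL:\ r\notin X}y(X)\ =\ W(r)+\kappa\,,\qquad
\text{where}\quad \kappa:=\sum_{X\in\cL\setminus\{V\}}y(X)-h(V)\,.
\end{equation}
Equality holds if all arcs of $T$ are tight, exactly one of them leaves each
member of $\cL$ that misses $r$, and none leaves a member that contains $r$.

We construct such a $T$. Let $Y\in\cL$ with $|Y|\ge2$. The arcs of $G_{h(Y)}$
between distinct children of $Y$ are exactly the tight arcs between them, and
they form a strongly connected digraph $D_Y$ on the set of children. For
distinct children $X$ and $X^*$, fix a tight arc $a(X,X^*)$ from $X$ to a
child that is one step closer to $X^*$ in $D_Y$. Put $T(\{x\},x):=\emptyset$.
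For $x\in Y$, with $X^*$ the child containing $x$, put
\[
T(Y,x)\ :=\ T(X^*,x)\ \cup\bigcup_{X\ne X^*}
\Bigl(\{a(X,X^*)\}\cup T\bigl(X,\ \text{tail of }a(X,X^*)\bigr)\Bigr)\,,
\]
where $X$ ranges over the other children of $Y$. By induction, $T(Y,x)$ is an
arborescence on $Y$ with root $x$ whose arcs are tight. Also, a member
$Z\subseteq Y$ of $\cL$ is left once if $x\notin Z$ and never if $x\in Z$.
Indeed, this is immediate for $Z=Y$ and for $Z\subseteq X^*$. If
$Z\subseteq X\ne X^*$, then $Z$ is left only by $a(X,X^*)$ when it contains
the tail of that arc, and only by one arc of the arborescence on $X$ when it
does not. So $T(V,r)$ attains equality in (\ref{bound}).

It remains to count rounds. The matrix $\la$ is obtained from the matrix
$(W(u)+c(u,z))$, with its diagonal set to $-\infty$, by
$\lceil\log_2n\rceil$ squarings over the min-max semiring. For $u\ne x$, let
$Y$ be the smallest member of $\cL$ containing both. Its child containing $u$
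is
\[
X(u,x)\ =\ \{w:\la(u,w)<\la(u,x)\}\,.
\]
In one round we find, for all $u\ne z$, the least $w\in X(u,z)$ for which
$(w,z)$ is tight, if there is one; call it $e(u,z)$. Let $\delta(u,x)$ be the
distance from $X(u,x)$ to $X(x,u)$ in $D_Y$. It equals $1$ exactly when
$e(u,z)$ exists for some $z\in X(x,u)$. Its other values follow by
$\lceil\log_2n\rceil$ min-plus squarings in which the middle vertex $w$ is
restricted by $\la(u,w)=\la(w,x)=\la(u,x)$, that is, to a third child of $Y$.
Next, take the least $z$ such that $\la(u,z)=\la(u,x)$, the vertex $e(u,z)$
exists, and either $z\in X(x,u)$, or $z\notin X(x,u)$ and
$\delta(z,x)=\delta(u,x)-1$. The arc $a(u,x):=(e(u,z),z)$ depends only on
$X(u,x)$ and $X(x,u)$, and it is a valid choice for that pair of children.

Finally, let $u\ne r$. Put $x_0:=r$, and let $x_{j+1}$ be the tail of
$a(u,x_j)$ as long as $x_j\ne u$. The values $\la(u,x_j)$ decrease strictly,
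so the sequence reaches $u$ in fewer than $n$ steps. By the recursion for $T$,
the last arc met is the arc of $T(V,r)$ that leaves $u$. To find it for all
$u$ and $r$, let $s(u,x)$ be the tail of $a(u,x)$ if that tail is not $u$, and
let $s(u,x):=x$ otherwise. Repeat $s(u,x):=s(u,s(u,x))$ for
$\lceil\log_2n\rceil$ rounds, and output $a(u,s(u,r))$.
\end{proof}

Undoing a phase by (\ref{back}) takes $O(1)$ rounds, since the distances it
uses were computed when the phase was carried out. Our task is thus to carry
out the phases themselves in $O(1)$ rounds each.

\section{Shortcuts and Small Clusters}\label{Shortcuts}

Number the phases $0,1,2,\dots$. We aim to maintain the following invariant:
\begin{equation}\label{size}
\text{at the start of phase $j$, every cluster has at least $2^j$ vertices.}
\end{equation}
For this it is enough that the clusters with fewer than $2^{j+1}$ vertices be
active in phase $j$. Letting large clusters wait is a familiar device in
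parallel algorithms for undirected spanning trees \cite{JM,CHL}. We use it to
ensure that only a few vertices of a relevant route have become followers
recently.

Besides $b$, we consider the cost matrix $q$ with $q(v,p(v)):=0$ for every
follower $v$ and all other entries $\infty$. For each of the two matrices
$a\in\{b,q\}$ we keep a \emph{shortcut table} $\hat a$, with one row for each
follower. When $v$ becomes a follower, its row in $a$, which is now permanent,
is copied into $\hat a$. A \emph{squaring} is the round
\[
\hat a(v,z)\ :=\ \min\Bigl\{\hat a(v,z),\
\min\{\hat a(v,w)+\hat a(w,z): w\text{ a follower}\}\Bigr\}\,,
\]
applied to all followers $v$ and all $z\in V$. Each phase begins with four
squarings of both tables, and the tables are never reset. Since rows of
followers are permanent, every finite entry $\hat a(v,z)$ is always the cost
of a walk in $a$ from $v$ to $z$ whose inner vertices are followers.

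\begin{lemma}\label{doubling}
Suppose that (\ref{size}) holds for $j=0,\dots,i$. Let $X$ be a cluster at the
start of phase $i$ with $|X|<2^{i+1}$. Let $a\in\{b,q\}$, and let
$v_0,\dots,v_k$, with $k\ge1$, be a walk in $a$ such that $v_0,\dots,v_{k-1}$
are distinct followers in $X$ at that time. Then, after the squarings of phase
$i$, the entry $\hat a(v_0,v_k)$ is at most the cost of this walk.
\end{lemma}

\begin{proof}
The costs of the arcs of the walk are those in the permanent rows. We replay
the computation from phase $0$ and maintain a division of the walk into
consecutive \emph{pieces}, which at first are its single arcs. A piece is
\emph{known} if its first vertex is already a follower. We keep two
properties: an unknown piece is a single arc, and a known piece from $v$ to
$z$ costs at least $\hat a(v,z)$. A \emph{joint} is a place where two known
pieces meet.

At a squaring, consider a maximal run of $s$ consecutive known pieces. Unite
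its first two pieces, then the next two, and so on. Both properties are
preserved, and the number of joints in the run drops from $s-1$ to
$\lfloor(s-1)/2\rfloor$. So a squaring at least halves the number of joints.

When one of $v_0,\dots,v_{k-1}$ becomes a follower, the arc of the walk that
leaves it becomes a known piece. Both properties are again preserved, and at
most two joints are created. For $j\le i$, the set $X$ is a union of clusters
from the start of phase $j$, so by (\ref{size}) it then contains at most
$|X|/2^j$ leaders. Hence the merging in phase $j$ creates at most
$2|X|/2^j$ joints.

Let $J_j$ be the number of joints just after the squarings of phase $j$. Then
\[
J_0=0\,,\qquad
J_{j+1}\ \le\ \frac1{16}\Bigl(J_j+\frac{2|X|}{2^j}\Bigr)\quad (0\le j<i)\,.
\]
Since $\frac1{16}\bigl(\frac13+2\bigr)\le\frac16$, induction gives
$J_j\le|X|/(3\cdot2^j)$. In particular $J_i<2/3$, so $J_i=0$. All pieces are
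known in phase $i$, so the whole walk is then a single known piece.
\end{proof}

We cannot afford to count the vertices of a cluster in every phase. Instead,
each leader $\ell$ computes tentative data from the tables and tests them. Put
\begin{align*}
\tilde X_\ell&:=\{\ell\}\cup\{v: v\text{ a follower},\ \hat q(v,\ell)=0\}\,,\\
t_\ell(z)&:=\min\Bigl\{b(\ell,z),\
\min\{b(\ell,v)+\hat b(v,z):v\text{ a follower}\}\Bigr\}\quad(z\ne\ell)\,,
\qquad t_\ell(\ell):=0\,,\\
\tilde\beta_\ell&:=\min\{t_\ell(z):z\notin\tilde X_\ell\}\,,\qquad
\tilde B_\ell:=\{\ell\}\cup\{v:t_\ell(v)<\tilde\beta_\ell\}\,.
\end{align*}
Note that $\tilde X_\ell\subseteq X_\ell$. Also, every finite $t_\ell(z)$ is
the cost of a route from $\ell$ to $z$, so $t_\ell\ge d_\ell$. Call $\ell$
\emph{ready} if
\begin{enumerate}
\item[(R1)] no vertex $v\notin\tilde X_\ell$ has $p(v)\in\tilde X_\ell$;
\item[(R2)] $t_\ell(z)\le t_\ell(v)+b(v,z)$ for all $v\in\tilde B_\ell$ and
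all $z\in V$.
\end{enumerate}

\begin{theorem}\label{ready}
Consider a leader $\ell$ after the squarings of phase $i$, and suppose that
there are at least two clusters.
\begin{enumerate}
\item If $\ell$ is ready, then $\tilde X_\ell=X_\ell$,
$\tilde\beta_\ell=\beta_\ell$, $\tilde B_\ell=B_\ell$, and $t_\ell=d_\ell$ on
$B_\ell$. Every vertex that minimizes $t_\ell$ outside $X_\ell$ is an exit of
$\ell$.
\item If (\ref{size}) holds for $j=0,\dots,i$ and $|X_\ell|<2^{i+1}$, then
$\ell$ is ready.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1: By (R1), the set $\tilde X_\ell$ contains every vertex that iteration
of $p$ carries to $\ell$. So it equals $X_\ell$, and hence
$\tilde\beta_\ell\ge\beta_\ell$. Let $z$ be a vertex with
$d_\ell(z)<\tilde\beta_\ell$, and move along a cheapest route from $\ell$ to
$z$. By (R2) and induction, at each vertex $v$ of the route, $t_\ell(v)$ is at
most the cost so far, and therefore $v\in\tilde B_\ell$. Thus
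\[
t_\ell(z)=d_\ell(z)\qquad\text{whenever } d_\ell(z)<\tilde\beta_\ell\,.
\]
If $\beta_\ell<\tilde\beta_\ell$, this applies to an exit and contradicts the
definition of $\tilde\beta_\ell$. So $\tilde\beta_\ell=\beta_\ell$. Together
with $t_\ell\ge d_\ell$, this gives $\tilde B_\ell=B_\ell$ and $t_\ell=d_\ell$
on $B_\ell$. If $z$ minimizes $t_\ell$ outside $X_\ell$, then
$\beta_\ell\le d_\ell(z)\le t_\ell(z)=\beta_\ell$, so $z$ is an exit.

Part 2: For a follower $v\in X_\ell$, apply Lemma \ref{doubling} with $a=q$ to
the path $v,p(v),\dots,\ell$. It gives $\hat q(v,\ell)=0$. So
$\tilde X_\ell=X_\ell$, and (R1) holds.

Next we claim that $t_\ell(z)$ is at most the cost of any route from $\ell$ to
$z$ whose inner vertices lie in $X_\ell$. This is clear for $z=\ell$.
Otherwise, since costs are nonnegative, we may assume that the route is a
path. If it has one arc, the claim holds by definition. If it has more, apply
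Lemma \ref{doubling} with $a=b$ to the part after its first arc.

A cheapest route to an exit may be stopped at its first vertex outside
$X_\ell$. The claim then gives $\tilde\beta_\ell\le\beta_\ell$. Now let
$v\in\tilde B_\ell$. Then $t_\ell(v)$ is the cost of a route from $\ell$ to
$v$ that is either trivial or of cost less than $\beta_\ell$. This route stays
in $X_\ell$. Appending any arc $(v,z)$ to it and applying the claim gives
(R2).
\end{proof}

\section{Obtaining Optimal Arborescences}\label{Algorithm}

Theorem \ref{Main} will follow from a statement about all roots.

\begin{theorem}\label{MainR}
There is a deterministic algorithm that, given a strongly connected digraph on
$n$ vertices with nonnegative costs $c$, computes in $O(\log n)$ rounds a
potential that balances $c$ and, for every $r\in V$, a minimum-cost
arborescence with root $r$.
\end{theorem}

\begin{proof}
The algorithm is as follows.

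\algbox{
{\bf input} a nonnegative, strongly connected cost matrix $c$;\\[3pt]
{\bf let} $b:=c$, let $p$ be the identity, and let $\hat b,\hat q$ be empty;\\[3pt]
{\bf for} $i=0,1,2,\dots$, as long as there are at least two leaders, {\bf do}
\begin{enumerate}\itemsep0pt
\item square $\hat b$ and $\hat q$ four times;
\item compute $\tilde X_\ell,t_\ell,\tilde\beta_\ell,\tilde B_\ell$ for every
leader $\ell$, and let $R$ be the set of ready leaders;
\item for $\ell\in R$, let $z_\ell$ minimize $t_\ell$ outside $\tilde X_\ell$,
and store the ball, its distances and the radius;
\item grow and merge with active set $R$, and copy the rows of the new
followers into $\hat b$ and $\hat q$;
\end{enumerate}
{\bf compute} $W:=d_\ell$ for the remaining leader $\ell$, by repeated
squaring of $b$;\\[3pt]
{\bf for} each phase, from the last to the first, update $W$ by (\ref{back});\\[3pt]
{\bf output} $W$ and the arborescences given by Lemma \ref{trees}.
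}

By Part 1 of Theorem \ref{ready}, the data of every ready leader are correct.
So each iteration of the first loop is a phase in the sense of \S\ref{Naive},
and by Lemma \ref{phase} it produces a configuration.

We prove (\ref{size}) by induction. It is trivial for $j=0$. Assume it for
$j\le i$, and consider a cluster after phase $i$. If it contains two old
clusters, then it has at least $2^{i+1}$ vertices. Otherwise it is an old
cluster whose leader, by Lemma \ref{phase}, was not active. That leader was
not ready, so the cluster has at least $2^{i+1}$ vertices by Part 2 of Theorem
\ref{ready}.

Phase $i$ is carried out only if there are two clusters, which by (\ref{size})
requires $2^{i+1}\le n$. So there are at most $\log_2n$ phases. At the end
there is one leader $\ell$, and $d_\ell$ is the ordinary distance from $\ell$
in $b$. By Lemmas \ref{last} and \ref{undo}, the final $W$ balances $c$. By
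Lemma \ref{trees}, the arborescences are optimal.

In steps 1--4, each quantity or condition is obtained from earlier ones by a
bounded number of minimizations or quantifications over a single vertex, with
at most two other vertices free. In particular, (R2) takes one round to
quantify over $z$ for all pairs $(\ell,v)$ and one to quantify over $v$. The
relation $\to$ is available because the clusters of all active leaders are
known. Hence a phase takes $O(1)$ rounds, and so does undoing it. The final
distances and Lemma \ref{trees} take $O(\log n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By repeated squaring, test whether every vertex can reach $r$. If not, there
is no arborescence. Otherwise subtract the least arc cost from all arc costs,
which changes the cost of every arborescence by the same amount. Then give $r$
an arc of cost $0$ to every other vertex. No arborescence with root $r$ uses
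these arcs, and Theorem \ref{MainR} now applies.

Part 1: On a common CRCW PRAM, the first minimum of $s$ numbers is found in
constant time by comparing all pairs. Applying this repeatedly to groups of
size $\lceil n^\varepsilon\rceil$ finds the first minimum of $n$ numbers in
time $O(1/\varepsilon)$ with $O(n^{1+\varepsilon})$ processors. So a round
takes constant time with $n^{3+\varepsilon}$ processors. On a CREW PRAM, a
minimum of $n$ numbers takes time $O(\log n)$ with $n/\log n$ processors, so a
round takes time $O(\log n)$ with $n^3/\log n$ processors.

Part 2: Suppose that the costs have $L$ bits. A round lengthens the numbers by
$O(1)$ bits, so all numbers have $O(L+\log n)$ bits. Addition, subtraction and
comparison of two numbers, lookup in an array, and selection of the first
minimum of $n$ numbers all have uniform circuits of constant depth and
polynomial size with unbounded fan-in. Hence so does a round. Lay out
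$\lfloor\log_2 n\rfloor$ phases, letting a phase do nothing if only one leader
is left. The resulting circuit is logspace-uniform, has size polynomial in $n$
and $L$, and has depth $O(\log n)$.
\end{proof}

\section{Logarithmic Time Is Necessary without Bit Operations}\label{LowerBound}

A PRAM without bit operations \cite{Mul} can add, subtract, multiply and
compare integers at unit cost, but it has no instruction that extracts their
bits. We use the following result.

\begin{theorem}[Mulmuley and Shah \cite{MS}]\label{MSbound}
The length of a shortest $s$--$t$ path in a digraph with $n$ vertices and
nonnegative integer lengths cannot be computed in time $o(\log n)$ on an
unbounded fan-in PRAM without bit operations with polynomially many
processors. This holds even if the lengths have $O(\log^3n)$ bits.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Main2}]
We use the standard reduction. Given an instance of the shortest path problem,
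give every vertex other than $s$ and $t$ an arc of cost $0$ to $s$. No
$s$--$t$ path uses these arcs. Every arborescence with root $t$ contains an
$s$--$t$ path, so it costs at least the distance from $s$ to $t$. Conversely,
a shortest $s$--$t$ path, together with the new arcs from the vertices not on
it, is an arborescence of exactly that cost. The reduction takes constant time
and only copies the lengths, so Theorem \ref{MSbound} applies.
\end{proof}

The same reduction, with all lengths $0$, applies to directed reachability. So
even with bit operations, an algorithm for arborescences that ran in time
$o(\log n)$ with polynomially many processors would give one for reachability.

\section{Discussion}\label{Discussion}

Several questions remain. For costs in unary, the problem of deciding whether
there is an arborescence of at most a given cost is $\mathsf{NL}$-hard, and it
is now in $\AC^1$. Is it in $\mathsf{NL}$? The obstacle in our algorithm is
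that every phase subtracts a minimum, so existential and universal conditions
alternate $\Theta(\log n)$ times. Our work bound $O(n^3\log n)$ on a CREW PRAM
is that of repeated squaring, and the algorithm relies on the intermediate
tables of that method. Can the problem instead be reduced to $o(\log n)$
successive calls of an arbitrary shortest path algorithm, with little other
work?

The balancing potential is also useful in itself. Consider irreducible Markov
chains $P_\eta$ on $V$ such that, as $\eta\to0$, we have
$P_\eta(u,v)=\Theta(\eta^{c(u,v)})$ for all arcs $(u,v)$, while
$P_\eta(u,v)=0$ for all other pairs $u\ne v$. A state is \emph{stochastically
stable} if its stationary probability stays bounded away from zero \cite{You}.

\begin{proposition}\label{stable}
Let $W$ balance $c$. The stationary probability of a state $v$ is
$\Theta(\eta^{W(v)-\min W})$. Hence all these exponents, and the set of
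stochastically stable states, can be computed in $O(\log n)$ rounds.
\end{proposition}

\begin{proof}
By the Markov chain tree theorem \cite[Chapter 6]{FW}, the stationary
probability of $v$ is proportional to $\sum_T\prod_{(u,z)\in T}P_\eta(u,z)$,
where $T$ ranges over the arborescences with root $v$. By Lemma \ref{trees},
this sum is $\Theta(\eta^{W(v)+\kappa})$. Normalize, and apply Theorem
\ref{MainR}.
\end{proof}

\end{document}
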